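# Absence of excited trapping states in the dissipative Rabi and Dicke models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time state of $N$ identical qubits coupled to one leaky cavity mode is studied beyond the rotating wave approximation, using the zero-temperature dressed-state master equation. For two qubits, Altintas and Eryigit [Phys. Rev. A **87**, 022124 (2013)] conjectured on numerical evidence that this state is a mixture of the ground state and the subradiant state. This requires that no other dressed state be stable against emission, which symmetry does not guarantee. The conjecture is proved here at every coupling strength whenever the qubit frequency does not exceed the cavity frequency, which includes the resonant case they considered. The asymptotic state is obtained for arbitrary initial states. For one qubit, relaxation to the ground state is proved for all parameters. For any $N$, each spin sector is shown to relax to its ground state at every coupling if the qubit frequency is small enough. At arbitrary detuning the same holds up to two thirds of the critical coupling and at all sufficiently large couplings.

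## I. Introduction

A two-level atom exchanging energy with one field mode is the building block of cavity and circuit quantum electrodynamics. It is described by the quantum Rabi model [1], or by the Dicke model [2] when identical atoms share the mode. At weak coupling the rotating wave approximation (RWA) applies, the Hamiltonian conserves the number of excitations, and photon loss removes them one at a time. Experiments now reach couplings comparable to the transition frequencies [3]. In that regime only the parity of the excitation number is conserved, and the eigenstates have no elementary form.

Losses must then be described by transitions between eigenstates of the coupled system [4]. Beaudoin, Gambetta and Blais derived such a master equation for the Rabi model [5]. At zero temperature it leaves the ground state stationary. Whether the system actually reaches the ground state is a separate question, because an excited level with no allowed downward transition would keep its population forever.

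For two atoms under the RWA, the part of the initial state that overlaps the subradiant state is preserved and the rest decays to the vacuum [6]. Altintas and Eryigit [7] conjectured that the same holds at all couplings, with the vacuum replaced by the dressed ground state. They checked this numerically at resonance, for extended Werner-like atomic states and an empty cavity, and their results on steady-state entanglement and discord rest on it.

Later studies treat the dissipative Rabi model in the adiabatic approximation [8], perturbatively at deep strong coupling [9], or numerically [10]. Relaxation to the ground state is commonly taken as given [11]. In the rigorous theory of relaxation, the existence of a decay path from every level is a hypothesis, called the Fermi golden rule condition [12], and in other systems cooling can stop at local minima [13]. The closest rigorous result we know comes from control theory, where analytic perturbation theory shows that selected matrix elements of the Rabi model are nonzero for almost every coupling [14]. That method leaves an unidentified set of exceptional couplings.

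In the present study we prove the conjecture of Ref. [7] with no exceptional couplings, and extend it to all initial states, to a range of detunings and to other numbers of qubits. The main idea is that a state which cannot emit obeys strong constraints on its moments, and an excited state cannot meet them. The tools are the pull-through formula [15], sum-rule inequalities [16] and the Sturm–Hurwitz theorem [17]. No numerical input is used.

Section II introduces the Hamiltonian, the master equation and the notion of a trap. The results and their proofs are given in Sec. III. Section IV summarizes them and states what remains open.

## II. Hamiltonian and the master equation

With $\hbar=1$ and $J_\alpha=\frac12\sum_i\sigma_\alpha^{(i)}$, the Hamiltonian is

$$H=\omega_ra^\dagger a+\omega_aJ_z+2g\,(a+a^\dagger)J_x,\tag{1}$$

where $\omega_r,\omega_a,g>0$. In the derivations we measure energies in units of $\omega_r$ and write

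$$\Delta=\omega_a/\omega_r,\quad\lambda=2g/\omega_r,\quad\chi=\lambda^2,$$
$$h=a^\dagger a,\quad X=a+a^\dagger,\quad Q=a^\dagger-a,\quad\tilde a=a+\lambda J_x.$$

Then

$$H=h+\Delta J_z+\lambda XJ_x=\tilde a^\dagger\tilde a+\Delta J_z-\chi J_x^2.\tag{2}$$

The spectrum is discrete and bounded below. The eigenvalue equation implies that eigenvectors have finite photon-number moments of all orders, which justifies the commutator manipulations below.

The total spin $j$ is conserved, and the Hilbert space is $\bigoplus_j\mathcal H_j\otimes\mathbb C^{d_j}$, where $d_j$ is the multiplicity of spin $j$. The sector $j=0$ is a free oscillator. In each sector the parity $(-1)^{h+J_z+j}$ commutes with $H$ and anticommutes with $X$, $J_x$ and $J_y$.

For $j>0$ we need two standard consequences of the Perron–Frobenius theorem.

First, in the basis $(-1)^n|n\rangle|J_z\rangle$ the off-diagonal elements of $H$ are nonpositive and connect all basis states of equal parity. The lowest even state $G$ and the lowest odd state $G'$ are therefore nondegenerate within their parities and have positive components there. The nonzero elements of $X$ all have one sign, so $\langle G|X|G'\rangle\neq0$.

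Second, in the representation that diagonalizes $X$ and $J_x$, the phases can be chosen so that $e^{-tH}$ has a strictly positive kernel (see Ref. [18] for one qubit). The ground state of the sector is then unique and positive. It overlaps the even state $|0\rangle|J_z=-j\rangle$, which is also positive, so it is $G$. We write $G_j$ when the sector matters.

Let $|k\rangle$, with energies $E_k$, be an orthonormal eigenbasis of $\mathcal H_j$. Cavity loss at zero temperature is described by [5]

$$\dot\rho=-i[H,\rho]+\sum_j\sum_{E_k>E_l}\Gamma_{lk}\,D\big[|l\rangle\langle k|\otimes1\big]\rho,\tag{3}$$

where $D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and

$$\Gamma_{lk}=\kappa(E_k-E_l)\,|\langle l|X|k\rangle|^2.$$

The function $\kappa(\nu)$ is only assumed positive for $\nu>0$. For $N=2$ and $\kappa(\nu)\propto\nu$ this is the equation used in Ref. [7].

We call an eigenvector $\psi\in\mathcal H_j$ *stable* if $X\psi$ is orthogonal to every eigenvector of lower energy. A *trap* is a stable eigenvector whose energy exceeds the ground energy of its sector. Superpositions within a degenerate level are included in this definition. The sector $j=0$ has no traps, and $G'$ is never a trap.

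Closely related models do have traps. Take $N=2$ and $\Delta=1/4$, and add the qubit–qubit interaction $-J_z^2$, which respects both symmetries. At $\lambda=0$ the two lowest triplet levels, $-5/4$ and $-3/4$, are even, and the lowest odd level is $-1/4$. The second level is therefore a trap for all small $\lambda$.

Our aims are thus to find the asymptotic state when traps are absent, to derive the constraints obeyed by a stable state, and to use them to exclude traps for the Hamiltonian (1).

## III. Results

The main result is that **no spin sector contains a trap** in each of the following cases:

- **(a)** $N=2$ and $\omega_a\le\omega_r$, for every $g$.
- **(b)** $N=1$, for every $\omega_a$ and every $g$.
- **(c)** Any $N$ and $\omega_a$, for $g\le\frac23g_c$. Here $g_c=\frac12\sqrt{\omega_a\omega_r/N}$ is the mean-field critical coupling [19].
- **(d)** Any $N$ and every $g$, for $\omega_a\le\delta_N\omega_r$, where $\delta_N>0$ depends only on $N$.
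- **(e)** Any $N$ and $\omega_a$, for all $g$ above a threshold that depends on $N$ and the two frequencies.

In all these cases, **every initial state** satisfies

$$\big\|\rho(t)-e^{-iHt}\rho_\infty e^{iHt}\big\|_1\to0,$$
$$\rho_\infty=\sum_j|G_j\rangle\langle G_j|\otimes\sum_{k\in\mathcal H_j}\rho_{kk}(0)+\sum_{j\ne j'}|G_j\rangle\langle G_{j'}|\otimes\rho_{G_jG_{j'}}(0).\tag{4}$$

The blocks $\rho_{kl}=\langle k|\rho|l\rangle$ act between the multiplicity spaces.

We begin by deriving Eq. (4) from the absence of traps. Let $\Gamma_k=\sum_l\Gamma_{lk}$, which is a finite sum. Equation (3) reads

$$\dot\rho_{kl}=-\big[i(E_k-E_l)+\tfrac12(\Gamma_k+\Gamma_l)\big]\rho_{kl}\quad(k\neq l),$$
$$\dot\rho_{kk}=-\Gamma_k\rho_{kk}+\sum_{E_l>E_k}\Gamma_{kl}\rho_{ll},$$

with the last sum confined to the sector of $k$. Without traps, $\Gamma_k>0$ for every level other than the $G_j$.

If $\rho(0)$ involves finitely many levels, these equations form a finite triangular system. Every block involving an excited level then tends to zero, while $\sum_{k\in\mathcal H_j}\rho_{kk}$ is conserved. This gives Eq. (4). Such initial states are dense in trace norm, and both the evolution and the map $\rho(0)\mapsto\rho_\infty$ are trace-norm continuous uniformly in $t$. Hence Eq. (4) holds in general.

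For two qubits, let $G$ be the triplet ground state and $|\Phi^-\rangle$ the singlet. Equation (4) becomes

$$\rho(t)\simeq(1-b)|G\rangle\langle G|+b\,|\Phi^-0\rangle\langle\Phi^-0|+\big(c\,e^{-iE_Gt}|G\rangle\langle\Phi^-0|+\text{h.c.}\big),\tag{5}$$

where $b=\langle\Phi^-|\rho_{AB}(0)|\Phi^-\rangle$ is the singlet weight of the initial atomic state and $c=\langle G|\rho(0)|\Phi^-0\rangle$. The coherence $c$ vanishes whenever $\rho(0)$ commutes with the parity of the total excitation number. This is so for any atomic X state with an empty cavity, and in particular for the extended Werner-like states. Equation (5) then reduces to the steady states conjectured in Ref. [7].

*Constraints on a stable state.* Fix $j>0$ and let $\psi$ be a normalized stable state of energy $E$. Its real and imaginary parts and its parity components are also stable, so we may take it real and of definite parity. Put $\hat\nu=H-E$, and let $\mathcal K$ be the spectral subspace on which $\hat\nu\ge0$. Stability means $X\psi\in\mathcal K$.

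For any operator $A$ we have $\hat\nu A\psi=[H,A]\psi$. Therefore

$$\hat\nu X\psi=Q\psi,\qquad\hat\nu Q\psi=(X+2\lambda J_x)\psi,\qquad\hat\nu J_x\psi=i\Delta J_y\psi,\tag{6}$$

$$(\hat\nu+1)\,a\psi=-\lambda J_x\psi,\qquad(\hat\nu+\Delta)J_-\psi=\lambda XJ_z\psi.\tag{7}$$

Since $\mathcal K$ is invariant under $\hat\nu$, it contains $Q\psi$, $a\psi$, $J_x\psi$, $J_y\psi$, $J_-\psi$ and $XJ_z\psi$.

Let $\mu$ be the spectral measure of $\hat\nu$ in the vector $J_x\psi$. It is supported on $[0,\infty)$. With $W=-\lambda\langle XJ_x\rangle$, its moments $\mu_n=\int\nu^nd\mu$ are

$$\mu_0=\langle J_x^2\rangle,\quad\mu_1=-\tfrac\Delta2\langle J_z\rangle,\quad\mu_2=\Delta^2\langle J_y^2\rangle,\quad\mu_3=\Delta^2\big(\mu_1+\tfrac W2\big).\tag{8}$$

The odd moments follow from $\langle A\hat\nu A\rangle=\frac12\langle[A,[H,A]]\rangle$. Note that $\mu_0>0$, because $J_x\psi=0$ would give $J_y\psi=J_z\psi=0$.

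On $\mathcal K$ the first of Eqs. (7) can be inverted, giving $a\psi=-\lambda(1+\hat\nu)^{-1}J_x\psi$. The bare and displaced photon numbers thus obey

$$\bar n\equiv\|a\psi\|^2=\chi\!\int\!\frac{d\mu}{(1+\nu)^2}\le\chi\!\int\!\frac{d\mu}{1+\nu}=\frac W2\le\chi\mu_0,\tag{9}$$

$$\beta\equiv\|\tilde a\psi\|^2=\chi\!\int\!\frac{\nu^2\,d\mu}{(1+\nu)^2}\le\frac{\chi\mu_1}4.\tag{10}$$

The expectation value of Eq. (2) shows that the energy is negative:

$$\varepsilon\equiv-E=2\mu_1+\chi\mu_0-\beta\ \ge\ 2\mu_1+\tfrac W2>0.\tag{11}$$

The double commutators also give $\langle X\hat\nu X\rangle=\langle X\hat\nu^3X\rangle=1$. The Cauchy–Schwarz inequality on $\mathcal K$ and Eq. (6) then yield

$$\|Q\psi\|^2=\langle X\hat\nu^2X\rangle=\|X\psi\|^2-2W\le1.\tag{12}$$

Finally, $4\beta+2=\|Q\psi\|^2+\|(X+2\lambda J_x)\psi\|^2$. By Eq. (6), the last term equals $\|Q\psi\|^2+2\lambda\Delta\langle Q\psi|iJ_y\psi\rangle$. Together with Eq. (12) this gives

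$$\beta\le\tfrac12\lambda\Delta\,|\langle Q\psi|J_y\psi\rangle|.\tag{13}$$

*Two qubits.* We now prove (a). Let $j=1$ and $\Delta\le1$, and suppose that $\psi$ is a trap. It is neither $G$ nor $G'$, so it is not the lowest state of its parity. We use the triplet basis

$$|x\rangle=\frac{|ee\rangle-|gg\rangle}{\sqrt2},\quad|y\rangle=\frac{|ee\rangle+|gg\rangle}{\sqrt2},\quad|z\rangle=\frac{|eg\rangle+|ge\rangle}{\sqrt2}.$$

The operator $J_z$ exchanges $|x\rangle$ and $|y\rangle$ and annihilates $|z\rangle$. The operator $J_x$ exchanges $|y\rangle$ and $|z\rangle$ and annihilates $|x\rangle$.

Write $\psi=u_x|x\rangle+v$ with $v=u_y|y\rangle+u_z|z\rangle$, so that $\|v\|^2=\mu_0$. Since $\varepsilon>0$, the component $u_x=-\Delta(h+\varepsilon)^{-1}u_y$ can be eliminated. This leaves $Tv=0$, where

$$T=\tilde a^\dagger\tilde a+\gamma-R,\qquad\gamma=\varepsilon-\chi,\qquad R=\Delta^2(h+\varepsilon)^{-1}|y\rangle\langle y|\tag{14}$$

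acts on the subspace $J_x^2=1$. Equation (8) becomes

$$\mu_1=\langle u_x|h+\varepsilon|u_x\rangle=\langle v|R|v\rangle.\tag{15}$$

This is strictly positive, since $u_x=0$ would force $u_y=0$ and then $Xu_z=0$.

We first bound $\gamma$ from below, using stability. We have $\langle v|T|v\rangle=0$ and $\|\tilde av\|^2\le\beta$, so Eq. (10) gives

$$\gamma\ge\Big(1-\frac\chi4\Big)\frac{\mu_1}{\mu_0}.\tag{16}$$

Next we bound $\gamma$ from above, using the fact that $\psi$ is excited. For any vector $\phi$, completing the square in its $x$ component gives $\langle\phi|H+\varepsilon|\phi\rangle\ge\langle\phi'|T|\phi'\rangle$, where $\phi'=J_x^2\phi$. The left side is nonpositive on the plane spanned by $\psi$ and the lowest state of the same parity. The map $\phi\mapsto\phi'$ is injective on this plane, because $h+\varepsilon>0$.

On the subspace $J_x^2=1$, within one parity, $\tilde a^\dagger\tilde a$ has the simple eigenvalues $0,1,2,\dots$. Some nonzero $\phi'$ is therefore orthogonal to its kernel, and $1+\gamma$ cannot exceed the norm of $R$ in that parity. The photon number in the $y$ component is even for even states and odd for odd states. Hence

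$$1+\gamma\le\frac{\Delta^2}{\varepsilon}\ \ (\text{even}),\qquad1+\gamma\le\frac{\Delta^2}{1+\varepsilon}\ \ (\text{odd}).\tag{17}$$

These bounds are incompatible at every coupling.

Suppose first that $\chi\ge4$. Equation (15) gives $\mu_1/\mu_0\le\Delta^2/\varepsilon$, so Eqs. (16) and (17) imply $\varepsilon\le\chi\Delta^2/4\le\chi/4$. On the other hand, Eqs. (11) and (15) give $\varepsilon\ge2\mu_1\ge2\varepsilon(1-\mu_0)$, so $\mu_0\ge1/2$. Also $\mu_1\le\Delta/2\le1/2$. Equations (10) and (11) then give $\varepsilon\ge\chi(\mu_0-\mu_1/4)\ge3\chi/8$, a contradiction.

Suppose now that $\chi<4$, so that $\gamma>0$ by Eq. (16). The odd case of Eq. (17) is then impossible. In the even case Eq. (17) gives $\chi<\varepsilon\le\Delta^2\le1$. The only photon-free component of $v$ is $\langle0|u_y\rangle$, so by Eq. (9)

$$|\langle0|u_y\rangle|^2\ge\mu_0-\bar n\ge(1-\chi)\mu_0.$$

Equation (15) now gives $\mu_1/\mu_0\ge\Delta^2(1-\chi)/\varepsilon$, and Eq. (16) gives $\gamma\ge\gamma\varepsilon\ge\frac34\Delta^2(1-\chi)$. Inserting this into Eq. (17), we find

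$$\Delta^2\ge\varepsilon(1+\gamma)=\chi+\gamma+\gamma\varepsilon\ge\Delta^2\big[\chi+\tfrac32(1-\chi)\big]>\Delta^2.$$

This contradiction proves (a), and with it the conjecture of Ref. [7].

*One qubit.* For (b) we count sign changes, ignoring zero entries. Consider a tridiagonal matrix with negative off-diagonal entries, either finite, or semi-infinite with discrete spectrum bounded below. Two classical facts hold for it:

1. Its eigenvalues are simple, and the $k$th eigenvector ($k=0,1,\dots$) has exactly $k$ sign changes [20].
2. The semigroup $e^{-tH}$ does not increase the number of sign changes [21]. For our semi-infinite matrices this follows by truncation, since that number cannot increase in a limit.

After normalization, $e^{-tH}F$ tends to the lowest eigenvector contained in $F$. The Sturm–Hurwitz property follows: a nonzero vector orthogonal to the first $k$ eigenvectors has at least $k$ sign changes.

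For $j=1/2$, each parity $\pm$ is such a matrix in the photon number, after the substitution $|n\rangle\to(-1)^n|n\rangle$. The two sets of levels satisfy

$$E^{\mp}_{k-1}<E_k^{\pm}\qquad(k\ge1).\tag{18}$$

Interlacing of this kind, by comparison of boundary conditions, is derived in Ref. [22]. We include the argument because we need the strict inequality.

In the coordinate representation, one spin component of a state of definite parity is even and the other is odd. Within the span of the first $k+1$ eigenvectors of one parity, the states whose even component vanishes at the origin form a space of dimension at least $k$. Multiplying them by the sign of the coordinate reverses their parity and preserves their norm and mean energy.

Choose such a state $\phi\neq0$ whose image is orthogonal to the first $k-1$ eigenvectors of the other parity. Its mean energy lies between the two sides of Eq. (18). If they were equal, both $\phi$ and its image would be eigenfunctions, hence smooth. Then $\phi$ and its derivative would vanish at the origin, and so $\phi=0$. This proves Eq. (18).

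Now let a trap $\psi=u|g\rangle+v|e\rangle$ be the $k$th eigenvector of its parity, with $k\ge1$. We know that $\mathcal K$ contains

$$J_-\psi=v|g\rangle\qquad\text{and}\qquad X(\tfrac12-J_z)\psi=Xu|g\rangle.$$

The eigenvalue equation gives $(h+\Delta/2-E)v=-\frac\lambda2Xu$. It follows that $v\neq0$ and that

$$(h-n_0)\,v|g\rangle\in\mathcal K\qquad\text{for every real }n_0.\tag{19}$$

The components of $v$ are a subsequence of those of $\psi$, so they have at most $k$ sign changes. If there is at least one, choosing a noninteger $n_0$ at a sign change removes it. If there is none, we take $n_0=-1$.

In both cases Eq. (19) gives a nonzero vector of the opposite parity with at most $k-1$ sign changes. By Eq. (18) it is orthogonal to the first $k$ eigenvectors of that parity. This contradicts the Sturm–Hurwitz property and proves (b).

Statement (b) also confirms, for cavity loss, the expectation in the conclusion of Ref. [7] about two atoms in separate cavities. Each atom–cavity pair tends to its pure ground state, so the joint state tends to the product of the two.

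*Any number of qubits below the transition.* The hypothesis of (c) means that $2j\chi/\Delta\le4/9$ in every sector. Let $\psi$ be stable. Since $J_-\psi\in\mathcal K$, Eq. (7) gives

$$\Delta\|J_-\psi\|^2\le\lambda\langle J_-\psi|J_za\psi\rangle+\lambda\langle a\psi|J_+J_z\psi\rangle\le\lambda j\,\|a\psi\|\,\big(\|J_-\psi\|+\|J_+\psi\|\big).$$

By Eq. (9), $\|a\psi\|\le\lambda\|J_x\psi\|\le\frac\lambda2(\|J_-\psi\|+\|J_+\psi\|)$. It follows that $\|J_-\psi\|\le\frac13(\|J_-\psi\|+\|J_+\psi\|)$.

We also have $\|J_+\psi\|^2\le\|J_-\psi\|^2+2j$, and therefore $\|J_-\psi\|^2\le2j/3$. On the states with $J_z>-j$ we have $J_+J_-\ge2j$. The probability that $J_z>-j$ is thus at most $1/3$.

For the field, Eq. (7) gives $\|J_-\psi\|\le\lambda j\|X\psi\|/\Delta$. Using Eq. (12),

$$W=-\lambda\,\mathrm{Re}\langle X\psi|J_-\psi\rangle\le\tfrac29\|X\psi\|^2\le\tfrac29(1+2W).$$

Hence $W\le2/5$, and $\bar n\le1/5$ by Eq. (9).

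An odd state has an excited spin or a photon with certainty. Since $\frac13+\frac15<1$, no odd state is stable. In an even state, the components with $J_z=-j$ other than the bare vacuum contain at least two photons. An even stable state therefore has weight at least $1-\frac13-\frac1{10}>\frac12$ on the bare vacuum. Two orthogonal states cannot both have this property, so $G$ is the only stable state. This proves (c).

*Slow qubits and large coupling.* Suppose that (d) or (e) fails. Then for some fixed $j\ge1$ there is a sequence of parameter values, each with a trap, along which $\Delta$ is bounded and either $\lambda\to\infty$ or $\Delta\to0$. After passing to a subsequence, one of three cases holds:

- (A) $\lambda\to\infty$.
- (B) $\lambda$ is bounded and $\Delta/\chi\to0$.
- (C) $\Delta\to0$ and $\chi/\Delta\to\eta<\infty$.

In case (C), the unitary $U=e^{\lambda J_xQ}$ tends strongly to the identity, and

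$$UHU^\dagger/\Delta=h/\Delta+UJ_zU^\dagger-(\chi/\Delta)J_x^2.$$

The last two terms are bounded and tend strongly to the Lipkin–Meshkov–Glick Hamiltonian [23], $L=J_z-\eta J_x^2$. By the min–max principle, the lowest $2j+1$ eigenvalues of $H/\Delta$ tend to those of $L$, and the others tend to $+\infty$.

In the $J_x$ basis, with suitable phases, $L$ is tridiagonal with negative off-diagonal entries. Its spectrum is therefore simple, and the low-lying eigenvectors of $H$ tend to $|0\rangle\varphi_k$, where $\varphi_k$ are the eigenvectors of $L$.

A trap has negative energy, so along a subsequence it tends to $|0\rangle\varphi_k$ for some $k\ge1$. From $J_x\psi\in\mathcal K$ we find that $(J_x-m_*)\varphi_k$ is orthogonal to $\varphi_0,\dots,\varphi_{k-1}$ for every real $m_*$. Placing $m_*$ at a sign change of $\varphi_k$ leaves $k-1$ sign changes. This contradicts the Sturm–Hurwitz property.

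In cases (A) and (B), let $\psi$ denote either the trap or the ground state. In case (A), Eqs. (12) and (13) give $\beta=O(\lambda)$. In case (B), Eq. (10) gives $\beta\le\chi\Delta j/8$, so that $\beta\to0$ and $\beta=o(\chi)$.

The operator $f=\mathrm{sgn}(\chi J_x^2-\varepsilon)$ commutes with $\tilde a$. From $\langle f\,(H+\varepsilon)\rangle=0$ we obtain, in both cases,

$$\big\langle|\chi J_x^2-\varepsilon|\big\rangle\le\beta+\Delta j=o(\chi).\tag{20}$$

Along a subsequence, therefore, $\varepsilon/\chi\to m_0^2$ for some eigenvalue $m_0\ge0$ of $J_x$, and the probability $p$ that $|J_x|\ne m_0$ tends to zero. Let $\Pi_m$ project onto $J_x=m$. We show that $m_0=j$.

If $m_0=0$, then $\mu_0\to0$ and $\langle J_y^2\rangle\to j(j+1)/2$. The equation $(h+\varepsilon)\Pi_0\psi=-\Delta\Pi_0J_z\psi$ gives $\varepsilon=O(\Delta)$. Equations (8) and (11) give $\mu_3\le\Delta^2\varepsilon$. Hölder's inequality $\mu_2^3\le\mu_0\mu_3^2$, which is valid because $\mu$ is supported on $[0,\infty)$, then yields

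$$\langle J_y^2\rangle^3\le\mu_0(\varepsilon/\Delta)^2\to0.$$

This is a contradiction.

If $0<m_0<j$, parity gives $\|\Pi_{m_0}\psi\|^2\to1/2$. We construct bounded vectors $\phi$ whose component in $\mathcal K$ tends to zero but whose overlap with $J_y\psi$ does not. This is impossible, since $J_y\psi\in\mathcal K$.

In case (A), take $\phi=B\psi$ with $B=\Pi_{m_0+1}J_y\Pi_{m_0}$. Since $[J_x,B]=B$,

$$(\hat\nu+2\chi m_0)\phi=\lambda B(X+2\lambda J_x)\psi+\Delta[J_z,B]\psi.$$

The right side has norm $O(\lambda^{3/2})$, because $\|(X+2\lambda J_x)\psi\|^2\le4\beta+2$. The component of $\phi$ in $\mathcal K$ is therefore $O(\lambda^{-1/2})$. However, $\langle J_y\psi|\phi\rangle=\|\phi\|^2+o(1)$ has a positive limit.

In case (B), take the normalized state $\phi$ with $J_x=m_0+1$ and $\tilde a\phi=0$. It satisfies

$$\big\|[H+\chi(m_0+1)^2]\phi\big\|\le\Delta j=o(\chi),$$

whereas $E=-\chi m_0^2+o(\chi)$. Its component in $\mathcal K$ therefore tends to zero. Since $\beta\to0$, the field in $\Pi_{m_0}\psi$ approaches the coherent state of amplitude $-\lambda m_0$. Hence

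$$|\langle\phi|J_y\psi\rangle|=\sqrt{(j-m_0)(j+m_0+1)/8}\;e^{-\chi/2}+o(1),$$

which stays away from zero because $\chi$ is bounded.

Thus $m_0=j$. We next show that $\beta\to0$ in case (A) as well. Let $\psi'$ be the part of $\psi$ with $|J_x|<j$. On that subspace,

$$\tilde a^\dagger\tilde a-\chi J_x^2+\varepsilon\ge\chi\,[2j-1-o(1)].$$

The eigenvalue equation then gives $\|\psi'\|=O(1/\chi)$. For $j\ge1$, $J_y$ has no matrix elements within $|J_x|=j$. Since $Q$ commutes with the spin operators,

$$|\langle Q\psi|J_y\psi\rangle|\le2j\,\|\psi'\|\,\|Q\psi\|.$$

Equations (12) and (13) give $\beta=O(1/\lambda)$.

In both cases, then, $p\to0$ and $\beta\to0$. Each parity contains exactly one state with $|J_x|=j$ that is annihilated by $\tilde a$, and $J_x/j$ exchanges these two states. The trap and the ground state each approach the one of their own parity.

For an even trap this gives $|\langle G|\psi\rangle|\to1$, contrary to orthogonality. For an odd trap it gives $|\langle G|J_x|\psi\rangle|\to j$, contrary to $J_x\psi\in\mathcal K$. This proves (d) and (e).

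## IV. Conclusion

We have examined whether the zero-temperature dressed master equation can leave identical qubits and a cavity mode in an excited state of their spin sector. For two qubits with $\omega_a\le\omega_r$ it cannot, at any coupling. The steady states found numerically in Ref. [7] are therefore exact, and Eq. (5) extends them to all initial states of the atoms and the field. For the Rabi model, relaxation to the ground state holds for all parameters. For any number of qubits it holds sector by sector in the ranges (c), (d) and (e).

The conclusions do not depend on the shape of the bath spectrum, provided it is positive. They are also unchanged if the bath couples to $iQ$, or to the dipole-gauge operator $X+2\lambda J_x$ [9]. By Eq. (6), these operators allow the same downward transitions as $X$.

The proofs leave open a bounded window of couplings above $\frac23g_c$, for two qubits with $\omega_a>\omega_r$ and for three or more qubits with $\omega_a>\delta_N\omega_r$. The constants in (d) and (e) were not evaluated. The results concern the master equation (3) itself and give no relaxation time uniform in $g$. At deep strong coupling the approach to equilibrium becomes slow, and the secular approximation behind Eq. (3) requires correspondingly weak damping [9].

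## References

[1] I. I. Rabi, Phys. Rev. **49**, 324 (1936).

[2] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[3] P. Forn-Díaz, L. Lamata, E. Rico, J. Kono, E. Solano, Rev. Mod. Phys. **91**, 025005 (2019).

[4] H. J. Carmichael, D. F. Walls, J. Phys. A **6**, 1552 (1973); E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[5] F. Beaudoin, J. M. Gambetta, A. Blais, Phys. Rev. A **84**, 043832 (2011).

[6] S. Maniscalco, F. Francica, R. L. Zaffino, N. Lo Gullo, F. Plastina, Phys. Rev. Lett. **100**, 090503 (2008).

[7] F. Altintas, R. Eryigit, Phys. Rev. A **87**, 022124 (2013); arXiv:1212.4071.

[8] S. Agarwal, S. M. Hashemi Rafsanjani, J. H. Eberly, arXiv:1304.5308.

[9] D. Holst, P. Potts, P. Samuelsson, arXiv:2610.06417.

[10] A. P. Costa, H. S. Rego de Oliveira, A. Dodonov, arXiv:2604.08852.

[11] See, for example, Y.-X. Zhang, C. Wang, Q.-H. Chen, arXiv:2603.27160.

[12] W. De Roeck, A. Kupiainen, arXiv:1109.5582, Assumption B.

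[13] C.-F. Chen, H.-Y. Huang, J. Preskill, L. Zhou, arXiv:2309.16596.

[14] U. Boscain, P. Mason, G. Panati, M. Sigalotti, arXiv:1503.05937.

[15] V. Bach, J. Fröhlich, I. M. Sigal, Adv. Math. **137**, 299 (1998).

[16] O. Bohigas, A. M. Lane, J. Martorell, Phys. Rep. **51**, 267 (1979).

[17] For the theorem and its history, including the heat-flow proof, see P. Bérard, B. Helffer, Expo. Math. **38**, 27 (2020).

[18] M. Hirokawa, F. Hiroshima, arXiv:1207.4020.

[19] C. Emary, T. Brandes, Phys. Rev. E **67**, 066203 (2003).

[20] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, Providence, 2000), Chap. 4.

[21] S. Karlin, J. McGregor, Pacific J. Math. **9**, 1109 (1959); S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[22] M. T. Batchelor, Z.-M. Li, arXiv:2611.38075.

[23] H. J. Lipkin, N. Meshkov, A. J. Glick, Nucl. Phys. **62**, 188 (1965).
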